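\documentclass{article}
\usepackage{amssymb,amsmath,amsthm,esint,geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\e{\varepsilon}
\def\rr{{\mathbb R}}
\def\zz{{\mathbb Z}}
\def\HH{{\mathcal H}}
\def\n{{\mathsf n}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}

\title{Logarithmically slow homogenization of energies on partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.}
We study the speed of convergence of the cell formula in the periodic homogenization of energies on partitions. In every dimension $d\ge3$ we construct a single periodic kernel on six phases, of finite range and arbitrarily close to a radial one, with the following property: for all large $T$, the uniform distance between the cell formula on cubes of side $T$ and the homogenized surface tension is at least $c(\log T)^{-33}$. Thus no algebraic error estimate holds for multiphase interfaces. We deduce that the Caffarelli--de la Llave theorem on plane-like minimizers fails for partitions, even in an approximate form. We obtain the same results for local surface energies, with either isotropic or continuous integrands.

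\section{Introduction}

Systems with finitely many phases are described, at large scales, by surface energies
\begin{equation}\label{local}
\int_{S_u}\varphi(u^+,u^-,\nu_u)\,d\HH^{d-1},
\end{equation}
where $u$ takes values in a finite set $Y$. Ambrosio and Braides \cite{AB} derived such energies by homogenization of periodic surface integrals. Recently Alicandro, Fusco and Leone \cite{AFL} derived them from nonlocal energies of the form
\begin{equation}\label{nonlocal}
F(u,A)=\int_A\int_A K(x,y,u(x),u(y))\frac{|u(y)-u(x)|}{|y-x|}\,dx\,dy,
\end{equation}
with $K$ periodic and comparable to a radial kernel. In both theories the effective density $\varphi_{\hom}$ is known only as a limit. One computes the least energy per unit area $\varphi_T$ in a cube of side $T$ with flat boundary data, and lets $T\to+\infty$.

To use these theorems one needs to know how large $T$ must be. For periodic perimeters with two phases the answer is classical. Caffarelli and de la Llave \cite{CL} proved that in every direction there is a minimizer whose interface lies in a slab, of a width independent of the direction. Cutting this minimizer along the boundary of a cube gives
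$$\sup_\nu\,(\varphi_T-\varphi_{\hom})\le C/T .$$
The two-phase problem also reduces to a convex problem on one period; see \cite{CT}, and \cite{CK} for lattice systems. These arguments use the coarea formula or the comparison of sets by union and intersection, and neither tool applies to general partitions. For any number of phases, Bach and Ruf \cite{BR1} estimated the fluctuations of the cell formula in random media and left its deterministic error open. To our knowledge, no algebraic bound on this error has been proved or disproved for multiphase energies, even in periodic media.

In this paper we show that there is no such bound. Our main result, Theorem \ref{main}, gives one periodic kernel on six phases, in any dimension $d\ge3$, such that
$$\sup_\nu\,(\varphi_T-\varphi_{\hom})\ge c\,(\log T)^{-33}\qquad\text{for all large }T .$$
An accuracy $\eta$ therefore requires cubes of side at least $\exp(c\,\eta^{-1/33})$. This happens although the interactions have finite range and the contrast is arbitrarily close to $1$.

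The proof rests on the geometric construction of Section \ref{reference}. Four phases form rigid tetrahedra, which sit on an interface between the other two and receive a small reward. The interface is flat along one edge of a tetrahedron and folded along three others, and it must pay to unfold before it can carry the next one. The costs due to tetrahedra of very different sizes partly cancel, so that a small reward becomes profitable if enough length scales are available (Proposition \ref{construction}). The key point is the converse estimate, Proposition \ref{logestimate}. It holds for arbitrary partitions and shows that the cancellation gains at most a factor $\log T$. In Section \ref{proof} we place infinitely many copies of this mechanism, in different directions, in one kernel.

Some of the ideas have precedents. The cancellation among scales is of the kind behind Ornstein's non-inequality \cite{O}, and we detect it through an envelope, in the spirit of \cite{CFM,KK}. Prescribing an anisotropy by means of cheap periodic planes is a known device; see for instance \cite{AI}. Slow scaling caused by infinitely many laminations was found for the Tartar square in \cite{RT}. That problem concerns bulk energies, and its rate is faster than every power of the logarithm.

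In Section \ref{planelike} we deduce that confining an interface to a slab of width $W$ can cost $c(\log W)^{-33}$ per unit area. Finally, in Section \ref{localsec} we prove the same results for the local energies of \cite{AB}.

\section{Notation and Preliminaries}

Throughout, $d\ge3$ and $Y=\{0,1,\dots,N-1\}$ with $N\ge6$. For $u\in BV_{\rm loc}(\rr^d;Y)$ we denote by $S_u$ the jump set, by $\nu_u$ its normal, and by $u^\pm$ the traces, with $\nu_u$ pointing towards $u^+$. We let $Q_\nu$ be an open unit cube centered at $0$ with two faces orthogonal to $\nu$. The function $u_{a,b,\nu}$ equals $a$ on $\{\langle x,\nu\rangle>0\}$ and $b$ elsewhere. Averages over $\xi\in S^{d-1}$ are written $\fint$, and $\tau:=\fint|\xi_1|$. Unless otherwise stated, $C,c>0$ depend only on $d$ and $N$.

If $\rho\ge0$ is radial, has unit mass and is supported in $B_1$, the translation estimate in $BV$ gives
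\begin{equation}\label{transl}
\int_A\int_{\rr^d}\rho(y-x)\frac{|u(y)-u(x)|}{|y-x|}\,dy\,dx\le\tau\,|Du|(A+B_1).
\end{equation}
We fix a smooth such function $\varrho$, supported in $\{1/2<|z|<1\}$, and set $\varrho_\ell(z):=\ell^{-d}\varrho(z/\ell)$. We use the following results of Ponce \cite{P1,P2}; see also \cite[Theorems 4.1 and 6.1]{AFL}.

\begin{theorem}\label{ponce}
Let $A$ be a bounded Lipschitz domain, let $\ell\to0$, and let $u_\ell$ take values in a fixed finite subset of $\rr$. For a continuous $\omega\ge0$ on $S^{d-1}$, not identically zero, set
$$G^\omega_\ell(u,A):=\int_A\int_A\omega\Big(\frac{y-x}{|y-x|}\Big)\varrho_\ell(y-x)\frac{|u(y)-u(x)|}{|y-x|}\,dx\,dy .$$
If $G^1_\ell(u_\ell,A)$ is bounded, a subsequence of $u_\ell$ converges in $L^1(A)$ to some $u\in BV(A)$. Along it,
$$\liminf G^\omega_\ell(u_\ell,A)\ge\int_{S_u\cap A}|u^+-u^-|\Big(\fint\omega(\xi)|\langle\xi,\nu_u\rangle|\Big)d\HH^{d-1}.$$
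\end{theorem}

We also use three standard facts. First, jump sets and traces are compatible with slicing by almost every line or hyperplane of a parallel family (\cite[Theorem 3.108]{AFP}, \cite[Theorem 18.11]{M}). Second, the maximal operator $M$ is of weak type $(1,1)$ on measures. Third, at Lebesgue points of $f\in BV(\rr^2)$,
\begin{equation}\label{lusin}
|f(x)-f(y)|\le C|x-y|\big(M|Df|(x)+M|Df|(y)\big)
\end{equation}
(see the proof of \cite[Theorem 5.34]{AFP}).

\section{Setting of the problem and main result}

Let $F$ be given by \eqref{nonlocal}. We assume that $K(x+h,y+h,a,b)=K(x,y,a,b)$ for $h\in\zz^d$, and that
\begin{equation}\label{H}
C_1\rho(y-x)\le K(x,y,a,b)\le C_2\rho(y-x),
\end{equation}
where $\rho$ is radial, has unit mass and is supported in $B_1$. By \cite[Theorem 7.2]{AFL}, the energies with kernels $\e^{-d}K(x/\e,y/\e,a,b)$ $\Gamma$-converge to \eqref{local}, with density
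\begin{equation}\label{hom}
\varphi_{\hom}(a,b,\nu)=\inf_{0<\eta<1}\limsup_{T\to+\infty}T^{1-d}\inf\big\{F(u,TQ_\nu):u=u_{a,b,\nu}\text{ outside }(1-\eta)TQ_\nu\big\}.
\end{equation}
For $T\ge4$ we impose the boundary condition on a layer as wide as the range, and set
$$\varphi_T(a,b,\nu):=T^{1-d}\inf\big\{F(u,TQ_\nu):u=u_{a,b,\nu}\text{ outside }(T-2)Q_\nu\big\}.$$
Clearly $\limsup_T\varphi_T\le\varphi_{\hom}$. A wider layer only increases the infimum, so the lower bound below applies to it as well.

\begin{theorem}\label{main}
Let $d\ge3$, $N\ge6$ and $\delta\in(0,1/2)$. There exist $\rho$ and a periodic kernel $K$ as above, smooth for $x\ne y$ and satisfying \eqref{H} with $C_1=1-\delta$ and $C_2=1$, such that for all large $T$
\begin{equation}\label{slow}
\sup_{\nu\in S^{d-1}}\big(\varphi_T(5,0,\nu)-\varphi_{\hom}(5,0,\nu)\big)\ge\frac{c}{(\log T)^{33}} .
\end{equation}
\end{theorem}

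\begin{remark}
By scaling, \eqref{slow} says that minima with flat boundary data on the unit cube can exceed the homogenized value by $c|\log\e|^{-33}$. The theorem extends to any set $\{y_0,\dots,y_{N-1}\}\subset\rr^m$, with other constants $C_1,C_2$: multiply $K$ by $|a-b|/|y_a-y_b|$.
\end{remark}

\begin{remark}
The medium is independent of $T$, but the direction that realizes \eqref{slow} is not. The function $\rho$ is unbounded at the origin, whereas the local integrands of Section \ref{localsec} are bounded. We have not optimized the exponent, and we do not prove a matching upper bound. The cases $d=2$ and $3\le N\le5$ are not treated.
\end{remark}

\section{A logarithmic estimate for a class of reference partitions}\label{reference}

In this section we work in $\rr^3$, with points $(x,x_3)$ and $x=(x_1,x_2)$. Let
\begin{align*}
L_1&=2(4x_1+3x_2-3-x_3),& L_2&=-x_2-3-x_3,\\
L_3&=x_3-x_2-3,& L_4&=2(x_3-4x_1+3x_2-3).
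\end{align*}
The set $\Delta=\{\max_aL_a<0\}$ is a tetrahedron. Its projection on the $x$-plane is the trapezoid $\Theta$ with vertices $(\pm3,-3)$ and $(\pm1,1)$. We have $\Theta=\{\n<1\}$, where the gauge $\n$ is given by
$$6\,\n(x)=-2x_2+4(x_1+x_2)_++4(x_2-x_1)_+ .$$
The height of $\Delta$ over $x$ is $6(1-\n(x))$, and its lower boundary is the graph of
$$H(x)=-3-x_2+4(x_1+x_2)_+ .$$
On the long base of $\Theta$ we have $H=0$. On the other three sides $H=J(x_1)$, where $J$ is odd, $J(s)=4s$ on $[0,1]$ and $J(s)=(6-2s)_+$ for $s\ge1$.

We fill $\Delta$ with the phase $a\in\{1,2,3,4\}$ where $L_a$ is largest, and put $0$ below $\Delta$ and $5$ above it. Set $L_0=L_5=0$. The face between $a<b$ lies in $\{L_a=L_b\}$, has $a$ below it, and is a graph with the following slope $p_{ab}$:
$$\begin{array}{c|ccccc}
ab&01&02&35&45&12\\ p_{ab}&(4,3)&(0,-1)&(0,1)&(4,-3)&(8,7)\\ \hline
ab&34&13&14&23&24\\ p_{ab}&(8,-7)&(\frac83,\frac73)&(4,0)&(0,0)&(\frac83,-\frac73)
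\end{array}$$

\begin{definition}
Fix $\Lambda\ge8$ and a finite set $\Pi\subset\mathbb Q^2\cap[-\Lambda,\Lambda]^2$ containing $0$. A \emph{type} is one of the ten triples $(a,b,p_{ab})$, or a triple $(0,5,p)$ with $p\in\Pi$. We denote by $\mathcal P_p$ the family of $\zz^3$-translates of the plane $\{x_3=\langle p,x\rangle\}$. A point of $S_u$ is \emph{admissible} if, for some type $(a,b,p)$, it lies on a plane of $\mathcal P_p$ tangent to $S_u$, with trace $a$ below and $b$ above. We set
\begin{itemize}
\item $\mathcal D(u)$: the area of the non-admissible part of $S_u$;
\item $\mathcal S(u)$: the integral of $|\langle\nu_u,e_2\rangle|$ on the admissible part between $0$ and $5$;
\item $\mathcal B(u)$: the integral of $|\langle\nu_u,e_3\rangle|$ on the admissible part between $0$ and $1$ or $2$.
\end{itemize}
\end{definition}

\begin{proposition}\label{logestimate}
Let $R\ge3$ and let $u\in BV_{\rm loc}(\rr^3;Y)$ equal $u_{5,0,e_3}$ outside a bounded subset of $(-R,R)^2\times\rr$. Then, with $C$ independent of $\Pi$ and $\Lambda$,
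$$\mathcal B(u)\le C\log R\,\Big(\mathcal S(u)+\big((\log R)^8+\Lambda\big)\mathcal D(u)\Big).$$
\end{proposition}

We postpone the proof, which combines two results in the plane. The first treats graphs that contain copies of $H$. Given $\Theta_i=z_i+t_i\Theta$, we write $H_i(x)=t_iH((x-z_i)/t_i)$.

\begin{proposition}\label{lyapunov}
Let $R\ge3$ and let $h\in BV(\rr^2)$ vanish outside $(-R,R)^2$. Let $\Theta_i\subset(-R,R)^2$ be pairwise disjoint, with $t_i\ge1/30$. Then
$$\sum_it_i^2\le C\log R\,\Big(|D_2h|\big(\rr^2\setminus\textstyle\bigcup_i\Theta_i\big)+\displaystyle\sum_i|D(h-H_i)|(\Theta_i)\Big).$$
\end{proposition}

\begin{proof}
For a small absolute constant $s_0$ and $f\in L^1(-R,R)$, set
$$\Psi(f):=\int_{-R}^R\int_{-R}^R\frac{|f(s)-f(s')|}{\max\{|s-s'|,s_0\}}\,ds\,ds' .$$
This functional is Lipschitz on $L^1$ with constant $C\log R$. Let $J_i$ be the copy of $J$ associated with $\Theta_i$. It is supported in the closure of the projection $I_i$ of $\Theta_i$ on the $x_1$-axis. We claim that
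\begin{equation}\label{increment}
\Psi(f+J_i)-\Psi(f)\ge15\,t_i^2\qquad\text{if $f$ is constant on $I_i$.}
\end{equation}
Since $J_i$ is $4$-Lipschitz, replacing the denominator by $|s-s'|$ changes the increment by at most $Cs_0t_i\le t_i^2$. After this replacement we may rescale, so that $J_i=J$ and $I_i=I=(-3,3)$.

Let $f=f_0$ on $I$ and put $q(s,s')=(J(s)-J(s'))/(s-s')$. The pairs in $I\times I$ contribute $\iint_{I\times I}|q|$. For $s\in I$ and $s'\notin I$ we use
$$|f_0+J(s)-f(s')|-|f_0-f(s')|\ge J(s)\sgn(f_0-f(s')).$$
Since $J$ is odd and nonnegative on $(0,3)$, these pairs and the symmetric ones contribute at least
$$-2\int_{|s'|>3}\Big|\int_I\frac{J(s)}{|s-s'|}\,ds\Big|\,ds'=-4\int_0^3J(s)\log\frac{3+s}{3-s}\,ds=-\iint_{I\times I}q .$$
The last equality follows from ${\rm p.v.}\int_I(s-s')^{-1}ds'=\log\frac{3+s}{3-s}$. The increment is therefore at least $\iint_{I\times I}(|q|-q)$. This is at least $16$, because $q=-2$ on $(1,3)^2$, and \eqref{increment} follows.

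Let $c_i$ be the mean of $h-H_i$ on $\Theta_i$. Define $\tilde h:=c_i+J_i(x_1)$ on $\Theta_i$ and $\tilde h:=h$ elsewhere. If $I_i\times\{y_i\}$ is the long base of $\Theta_i$, the boundary values of $H$ give
$$D_2\tilde h=\sum_iJ_i\,\HH^1\llcorner(I_i\times\{y_i\})+\mathcal R,$$
where
$$|\mathcal R|(\rr^2)\le|D_2h|\big(\rr^2\setminus\textstyle\bigcup_i\Theta_i\big)+\displaystyle\sum_i\int_{\partial\Theta_i}|h-H_i-c_i|\,d\HH^1$$
and $h$ denotes the inner trace. By the trace and Poincar\'e inequalities, each boundary integral is at most $C|D(h-H_i)|(\Theta_i)$.

We now follow $\Psi(\tilde h(\cdot,y))$ as $y$ increases. It vanishes for $|y|>R$. On an interval $(y,y')$ containing no $y_i$, it changes by at most $C\log R\,|\mathcal R|(\rr\times(y,y'))$. At a level $y\in\{y_i\}$, consider
$$f=\tilde h(\cdot,y^+)-\sum_{y_i=y}J_i .$$
This function is constant on each of the disjoint intervals $I_i$ with $y_i=y$, and $\|f-\tilde h(\cdot,y^-)\|_{L^1}=|\mathcal R|(\rr\times\{y\})$. Applying \eqref{increment} and summing over all levels, we obtain $15\sum_it_i^2\le C\log R\,|\mathcal R|(\rr^2)$.
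\end{proof}

The second result recognizes a tetrahedron from the thicknesses $g_1,\dots,g_4$ of its phases. Set
$$G=g_1+g_2+g_3+g_4,\qquad V^-=2g_1+g_2,\qquad V^+=g_3+2g_4,$$
and consider the relations
\begin{align}
&\nabla G=(0,2)-(4,4)\chi_{\{g_1>0\}}-(-4,4)\chi_{\{g_4>0\}}&&\text{where }G>0,\label{eqG}\\
&\nabla g_1=(4,4)\chi_{\{g_1>0\}}&&\text{where }g_2>0,\label{eqg1}\\
&\nabla g_4=(-4,4)\chi_{\{g_4>0\}}&&\text{where }g_3>0,\label{eqg4}\\
&\nabla(V^--V^+)=0.\label{eqV}
\end{align}

\begin{proposition}\label{rigidity}
Let $g_1,\dots,g_4:\rr^2\to[0,+\infty)$ be bounded and $C$-Lipschitz, and let \eqref{eqG}--\eqref{eqV} hold a.e.\ outside a measurable set $E$. Let $\gamma>0$ be small, and let $x$ satisfy
\begin{equation}\label{good}
G(x)>0,\qquad|E\cap B_r(x)|\le\gamma^8r^2\quad\text{for all }r>0 .
\end{equation}
Then there are $z\in\rr^2$, $t>0$ and $s$ with $|s-1|\le C\gamma$ such that $x\in z+(1+C\gamma)t\Theta$ and, in $\Theta_x:=z+st\Theta$:
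\begin{itemize}
\item[(i)] $|G(y)-6t+6\,\n(y-z)|\le C\gamma t$;
\item[(ii)] up to sets of measure $C\gamma t^2$, the sets $\{g_1>0\}$ and $\{g_4>0\}$ coincide with the half-planes $\{\langle y-z,(1,1)\rangle>0\}$ and $\{\langle y-z,(-1,1)\rangle>0\}$, respectively.
\end{itemize}
\end{proposition}

\begin{proof}
Let $z$ maximize $y\mapsto G(y)-6(1-\gamma)\n(x-y)$, and put $t=G(z)/6$. Comparing with $y=x$ gives $t>0$ and $\n(x-z)\le t/(1-\gamma)$. After translating and rescaling we may assume $z=0$ and $t=1$. The subadditivity of $\n$ then gives
\begin{equation}\label{almostmax}
G(y)\le G(0)+6(1-\gamma)\n(-y)\qquad\text{for all }y.
\end{equation}
We work in $B_{R_0}$, where $R_0\ge9$ is a constant fixed in Step 2. Note that $|E\cap B_{2R_0}|\le C\gamma^8$.

We use the following observation. Let $f$ be $C$-Lipschitz and $y,y'\in B_{R_0}$. If $\langle\nabla f,y'-y\rangle\ge0$ a.e.\ outside $E$ in the $\gamma^4$-neighborhood of the segment $[y,y']$, then
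\begin{equation}\label{segment}
f(y')\ge f(y)-C_*\gamma^4 .
\end{equation}
Indeed, by Fubini's theorem some parallel segment within distance $\gamma^4$ meets $E$ in length at most $C\gamma^4$.

\smallskip\noindent\emph{Step 1.} Let $A\subset B_{R_0}$ be convex, with $V^-\ge\gamma^2$ on $A$. We claim that, for some $\beta\in\rr$,
\begin{equation}\label{halfplane}
\big|A\cap\big(\{g_1>0\}\,\triangle\,\{y_1+y_2>\beta\}\big)\big|\le C\gamma^4 .
\end{equation}
In the $\gamma^4$-neighborhood of $A$ we have $V^->\gamma^2/2$, so $g_2>0$ wherever $g_1<\gamma^2/4$. By \eqref{eqg1}, the function $f=\min\{g_1,\gamma^2/4\}$ satisfies there
$$\nabla f=(4,4)\chi_{\{0<g_1<\gamma^2/4\}}\qquad\text{a.e.\ outside }E.$$
Hence \eqref{segment} holds for all $y,y'\in A$ with $y_1+y_2\le y_1'+y_2'$. Let $\beta$ be the infimum of $y_1+y_2$ on $A\cap\{f>C_*\gamma^4\}$, or its supremum on $A$ if this set is empty. Then $g_1>0$ on $A\cap\{y_1+y_2>\beta\}$. On the convex set $A^-=A\cap\{y_1+y_2<\beta\}$ we have $0\le g_1\le C_*\gamma^4$. Integrating $\partial_1f$ over $A^-$ gives $|A^-\cap\{g_1>0\}|\le C\gamma^4$, which proves \eqref{halfplane}. The same argument applies to $V^+$, $g_4$ and $y_2-y_1$.

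\smallskip\noindent\emph{Step 2.} We claim that $V^-<\gamma^2$ somewhere in $B_{R_0}$. Otherwise Step 1 applies with $A=B_{R_0}$, and \eqref{eqG} gives
$$(\partial_1+\partial_2)G=2-8\chi_{\{y_1+y_2>\beta\}}$$
outside a set of measure $C(R_0)\gamma^4$. Let $e=(1,1)/\sqrt2$ if $\beta\le0$, and $e=-(1,1)/\sqrt2$ otherwise. Apart from that set, $\partial_eG\le-1$ in the strip $\{0<\langle y,e\rangle<R_0/2,\ |\langle y,e^\perp\rangle|<1\}$. On the initial side of the strip $G\le C$, with $C$ independent of $R_0$. For $R_0$ large and then $\gamma$ small, integration over the strip contradicts $G\ge0$.

Likewise, $V^+<\gamma^2$ somewhere in $B_{R_0}$. By \eqref{eqV} and \eqref{segment}, the oscillation of $V^--V^+$ is at most $C_*\gamma^4$. Hence $|V^--V^+|\le2\gamma^2$ in $B_{R_0}$. Since $V^-+V^+\ge G$, both $V^-$ and $V^+$ are at least $\gamma^2$ where $G\ge4\gamma^2$.

\smallskip\noindent\emph{Step 3.} Let $s\le2$ be maximal such that $G\ge4\gamma^2$ on $s\Theta$. As $G(0)=6$, we have $s\ge c$. By Step 2, Step 1 applies in $s\Theta$ to both $g_1$ and $g_4$. Let $\bar z$ be the intersection of the two lines it provides. By \eqref{eqG}, the Lipschitz function $G+6\,\n(\cdot-\bar z)$ has gradient of $L^1(s\Theta)$-norm at most $C\gamma^4$.

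Its oscillation $o$ is then at most $C\gamma^2$. Indeed, the middle third of its level sets have length at least $c\,o$ by the relative isoperimetric inequality, and the coarea formula gives $o^2\le C\gamma^4$.

For $y\in s\Theta$ on the segment $[0,\bar z]$ we thus have $G(y)-G(0)\ge6\,\n(-y)-C\gamma^2$. By \eqref{almostmax}, $\n(-y)\le C\gamma$ for all such $y$, and so $|\bar z|\le C\gamma$. This proves (i) and (ii). Finally, $G\ge0$ and (i) give $s\le1+C\gamma<2$. By maximality $G=4\gamma^2$ at some point of $\partial(s\Theta)$, so that $s\ge1-C\gamma$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{logestimate}]
\emph{Step 1: reduction to the plane.} For $a=1,\dots,4$, set
$$g_a(x)=\int_\rr\chi_{\{u=a\}}(x,x_3)\,dx_3,\qquad h(x)=\int_\rr\big(\chi_{\{u=0\}}-\chi_{\{x_3<0\}}\big)\,dx_3 .$$
These are bounded $BV$ functions that vanish outside $(-R,R)^2$. Their derivatives are the projections of the horizontal derivatives of the characteristic functions of the phases. An admissible face of slope $p$ contributes $p\,dx$ for the phase below it and $-p\,dx$ for the phase above it.

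Let $\mu$ be the projection of the area measure on the non-admissible set. Let $\iota(x)$ be the number of non-admissible points above $x$. Then $\iota\,dx\le\mu$ and $\mu(\rr^2)=\mathcal D:=\mathcal D(u)$. Labels increase upwards across admissible points, so there are at most $5(1+\iota(x))$ such points above a.e.\ $x$. Hence $|Dg_a|\le C(dx+\mu)$.

Let $E$ be the union of $\{\iota\ge1\}$, $\{M\mu>1\}$ and a suitable null set, so that $|E|\le C\mathcal D$. By \eqref{lusin}, each $g_a$ is $C$-Lipschitz outside $E$. We redefine it on $E$ so that it is bounded, nonnegative and $C$-Lipschitz on $\rr^2$.

Above $x\notin E$ there are two possibilities. Either the phases are just $0,5$, or they are, in increasing order, $0$, one or both of $1,2$, one or both of $3,4$, and $5$. The table of slopes gives \eqref{eqG}--\eqref{eqg4} a.e.\ outside $E$. Next, note that $V^+-V^-=\sum_a(\partial_3L_a)g_a$. A face $ab$ contributes
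$$(\partial_3L_a-\partial_3L_b)\,p_{ab}=\nabla_xL_b-\nabla_xL_a$$
to the gradient of this function. These terms telescope along the vertical line, which gives \eqref{eqV}.

\smallskip\noindent\emph{Step 2: the trapezoids are not small.} Let $\mathcal G=\{x\notin E:G(x)>0\}$, and call $x\in\mathcal G$ \emph{good} if \eqref{good} holds. The other points of $\mathcal G$ have measure at most $C\gamma^{-8}\mathcal D$. For a good point, let $z,t,\Theta_x$ be given by Proposition \ref{rigidity}. Since $G>0$ on $z+\frac t2\Theta$ and $G=0$ outside $E\cup(-R,R)^2$, we have $t+|z|\le CR$.

By (i) and (ii), there is $y\in\mathcal G$ in the lower sector of $\Theta_x$ with $g_1(y)=g_4(y)=0$. There is also $y'\in\mathcal G$ in the upper sector with $g_1(y'),g_4(y')>0$. The planes of the faces $01,02,35,45$ meet the $x_3$-axis at integer points. Hence $m=G(y)-2y_2$ and $m'=G(y')+6y_2'$ are integers. By (i),
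$$m=6t-2z_2+O(\gamma t),\qquad m'=6t+6z_2+O(\gamma t).$$
Thus $3m+m'=24t(1+O(\gamma))$ is a positive integer, and $t\ge1/25$.

\smallskip\noindent\emph{Step 3: a disjoint family.} By (i), $G\le C'\gamma t$ on $\partial\Theta_x$ for some constant $C'$. Choose $C''$ such that the \emph{core} $z+(1-C''\gamma)t\Theta$ lies in $\Theta_x$ and $G\ge2C'\gamma t$ on it.

Suppose that the cores of two good points $x,x'$ meet, and that $t'\le(1+\gamma)t$. The core of $x$ is connected and cannot meet $\partial\Theta_{x'}$, so it is contained in $\Theta_{x'}$. Comparing these two homothetic sets gives $|t-t'|+|z-z'|\le C\gamma t$. Hence $x'\in z+(1+C\gamma)t\Theta$.

Select a good point whose $t$ is maximal up to a factor $1+\gamma$. Discard all points whose cores meet its core, and repeat. By Step 2 the process stops. We obtain disjoint cores $\Theta_i=z_i+t_i\Theta$, with $t_i\ge1/30$, whose $(1+C\gamma)$-dilations cover the good points. With $X=\sum_it_i^2$,
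\begin{equation}\label{cover}
\big|\mathcal G\setminus\textstyle\bigcup_i\Theta_i\big|\le C\gamma X+C\gamma^{-8}\mathcal D,\qquad\mathcal B(u)\le|\mathcal G|+C\mathcal D\le CX+C\gamma^{-8}\mathcal D .
\end{equation}

\smallskip\noindent\emph{Step 4: conclusion.} The faces $05$ contribute at most $\mathcal S(u)$ to $|D_2h|$. The faces $01$ and $02$ have bounded slopes, and the non-admissible set contributes at most $\mathcal D$. By \eqref{cover},
$$|D_2h|\big(\rr^2\setminus\textstyle\bigcup_i\Theta_i\big)\le\mathcal S(u)+C\gamma X+C\gamma^{-8}\mathcal D .$$
On $\Theta_i\setminus E$ we have $\nabla h=(0,-1)+(4,4)\chi_{\{g_1>0\}}$. By (ii), this equals $\nabla H_i$ outside a set of measure $C\gamma t_i^2$. Over $E$ all admissible slopes are at most $C\Lambda$. Therefore
$$\sum_i|D(h-H_i)|(\Theta_i)\le C\gamma X+C\Lambda\mathcal D .$$
Proposition \ref{lyapunov}, with $CR$ in place of $R$, now gives
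$$X\le C\log R\,\big(\mathcal S(u)+\gamma X+(\gamma^{-8}+\Lambda)\mathcal D\big).$$
We choose $\gamma=c/\log R$, absorb the term $\gamma X$, and conclude by \eqref{cover}.
\end{proof}

We end this section by showing that, with no restriction on the number of scales, $\mathcal B$ is not controlled by $\mathcal S$. A \emph{pattern} on a rectangle $U$ consists of a continuous function $h$, affine on each triangle of a finite triangulation, and finitely many disjoint trapezoids $\Theta_i\subset U$ on which $h-H_i$ is constant. We require that all data be rational and that $|\partial_1h|,|\partial_2h|\le\Lambda$. We write $U'=U\setminus\bigcup_i\Theta_i$.

\begin{proposition}\label{construction}
For every small rational $r>0$ there are $\Lambda\le Cr^{-2}$ and a pattern with $h=0$ on $\partial U$ such that
$$\int_{U'}|\partial_2h|\,dx-r|U\setminus U'|\le-cr|U| .$$
\end{proposition}

\begin{proof}
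For rational $p\in[-\Lambda,\Lambda]^2$, let $\Phi(p)$ be the infimum of the left-hand side, divided by $|U|$, among all patterns with $h=\langle p,x\rangle$ on $\partial U$. Then $-r\le\Phi(p)\le|p_2|$. Each triangle in $U'$ can be filled, up to an arbitrarily small area, with small copies of an almost optimal pattern for its slope. Hence every pattern with boundary slope $p$ satisfies
\begin{equation}\label{submean}
|U|\,\Phi(p)\le\int_{U'}\Phi(\nabla h)\,dx-r|U\setminus U'| .
\end{equation}
Put $\psi(q)=\Phi(0,q)$ for rational $|q|\le1$. Let $f\ge0$ be a fine sawtooth function with $f(0)=f(1)=0$ and $p_1+f'\in\{0,\Lambda\sgn p_1\}$. Applying \eqref{submean} on the unit square to $p_1x_1+qx_2+\min\{f(x_1),x_2,1-x_2\}$, we obtain in the limit of fine oscillations
\begin{equation}\label{reset}
\Phi(p_1,q)\le\Big(1-\frac{|p_1|}\Lambda\Big)\psi(q)+\frac{|p_1|}{\Lambda}|q|\le\psi(q)+\frac{|p_1|}\Lambda(|q|+r).
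\end{equation}

Let $c_1$ be a small rational constant, and set $\eta=c_1r$, $L=\lceil\eta^{-2}\rceil$ and $\Lambda=L/c_1$. Suppose by contradiction that $\psi(0)\ge-\eta$. Let $\beta=\sup_q(\psi(q)-q^2/\eta)\ge-\eta$, and choose $q$ with
$$\psi(q)-q^2/\eta\ge\beta-\eta/L .$$
Since $\psi(q)\le|q|$, we have $q^2/\eta\le|q|+2\eta$, and so $|q|\le2\eta$.

We construct a pattern on $U=(-4,4)\times(-4,L+1)$ with the single trapezoid $\Theta$. Let $h_0=0$ where $x_2\le-3$ or $|x_1|\ge3$. Let $h_0=H$ on $\Theta$, and $h_0=J(x_1)$ on the rest of $(-3,3)\times(-3,1]$. For $x_2\ge1$ and $|x_1|<3$, let $h_0$ be a piecewise affine interpolation of $J(x_1)(L+1-x_2)/L$ at the nodes $\{\pm1,\pm3\}\times\{1,L+1\}$. Fix a continuous rational piecewise affine function $h_1$ that vanishes on $\Theta$ and equals $x_2$ outside $(-4,4)^2$. Then $h=h_0+qh_1$ is a pattern with boundary slope $(0,q)$.

On $U'$ we have $|\partial_1h|\le C$ and $\partial_2h=q+\xi$, where
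$$|\xi|\le4/L+C\eta\chi_{(-4,4)^2},\qquad\int_{U'}\xi\,dx=q|\Theta| .$$
The equality holds because $\int_U\partial_2h=q|U|$ and $\int_\Theta\partial_2H=\int J=0$. In particular $|q+\xi|\le r$ if $c_1$ is small. By \eqref{submean}, \eqref{reset} and the definition of $\beta$,
\begin{align*}
|U|\psi(q)+r|\Theta|&\le\int_{U'}\Big(\beta+\frac{(q+\xi)^2}\eta+\frac{Cr}\Lambda\Big)dx\\
&\le|U'|\Big(\beta+\frac{q^2}\eta\Big)+C\Big(\eta+\frac1{\eta L}+\frac{Lr}\Lambda\Big)\le|U|\psi(q)+Cc_1r .
\end{align*}
In the last step we used $-\eta\le\beta+q^2/\eta\le\psi(q)+\eta/L$ and $|U|\le CL$. For $c_1$ small this is a contradiction. Hence $\Phi(0)<-c_1r$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

We first turn the reference partitions into a periodic surface energy. Let $k$ be a large integer, and set
$$r=k^{-1},\qquad\kappa=k^{-3},\qquad\theta=k^{-19},\qquad\lambda=k^{-31}.$$
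Take the pattern given by Proposition \ref{construction}, so that $\Lambda\le Ck^2$. Let $\Pi$ consist of $0$ and of the slopes of this pattern on $U'$.

Define $\alpha\in(0,\pi/2)$ by $\sin\alpha=2k/(k^2+1)$. Let $O$ be the rotation of the $(x_1,x_3)$-plane that maps $e_3$ to $\nu^k:=\sin\alpha\,e_1+\cos\alpha\,e_3$, and set
$$A_k=(k^2+1)^{-1}\,O\,{\rm diag}(1,1,\theta,1,\dots,1).$$
Let $\mathcal P$ be the family of hyperplanes $A_k(P\times\rr^{d-3})$, where $P\in\mathcal P_p$ and $p$ is the slope of a type. We say that such a hyperplane \emph{carries} the types of slope $p$. The family $\mathcal P$ is locally finite. It is $\zz^d$-periodic because $A_k^{-1}$ has integer entries. Each $P\in\mathcal P$ has a unit normal $\nu_P$ with $|\nu_P-\nu^k|\le C\theta\Lambda\le Ck^{-17}$.

Assign to each type a number $e$: it is $|p_2|$ for $(0,5,p)$, it is $-r$ for the faces $01$ and $02$, and it is $0$ otherwise. For $a<b$ set
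$$c_P(a,b)=c_P(b,a):=\max\big\{\kappa(b'-a')-\lambda e:\ P\text{ carries }(a',b',p),\ a\le a'<b'\le b\big\},$$
with $\max\emptyset=0$ and $c_P(a,a)=0$. Then $0\le c_P\le6\kappa$. The ten slopes $p_{ab}$ are distinct, so $P$ carries at most two types, and their intervals $[a',b']$ are nested. Thus $c_P(a,b)+c_P(b,b')\le c_P(a,b')$ for $a<b<b'$. It follows that
\begin{equation}\label{metric}
|a-b|-s\,c_P(a,b)\ \text{ is a distance on $Y$ whenever }0\le s\,c_P\le1/2 .
\end{equation}
Let $\sigma_k(x,a,b)=|a-b|-c_P(a,b)$ if $x$ lies on exactly one $P\in\mathcal P$, and $\sigma_k(x,a,b)=|a-b|$ otherwise. We set
$$\mathcal E_k(u,A)=\int_{S_u\cap A}\sigma_k(x,u^+,u^-)\,d\HH^{d-1}.$$

\begin{proposition}\label{sharp}
There is $c_0>0$ such that the following hold for large $k$. In {\rm(i)} and {\rm(ii)}, $u\in BV(TQ_\nu;Y)$ equals $u_{5,0,\nu}$ near the boundary.
\begin{itemize}
\item[(i)] If $\nu=\nu^k$ and $T\le\exp(c_0k)$, then $\mathcal E_k(u,TQ_\nu)\ge5(1-\kappa)T^{d-1}$.
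\item[(ii)] If $\nu=\nu^{k'}$ with $k'\ge4k$ or $2\le k'\le k/4$, then $\mathcal E_k(u,TQ_\nu)\ge5T^{d-1}$.
\item[(iii)] There is a polyhedral partition $v_k$, equal to $u_{5,0,\nu^k}$ outside a slab and periodic under a lattice of $(\nu^k)^\perp$ that preserves $\mathcal P$, such that, per unit area of $(\nu^k)^\perp$,
$$|Dv_k|\le5+Ck^{-34},\qquad\mathcal E_k(v_k)\le5(1-\kappa)-ck^{-32}.$$
\end{itemize}
\end{proposition}

\begin{proof}
By the divergence theorem,
\begin{equation}\label{flux}
\int_{S_u\cap TQ_\nu}(u^+-u^-)\langle\nu_u,\nu\rangle\,d\HH^{d-1}=5T^{d-1}.
\end{equation}
In case (ii) we have $1-|\langle\nu_P,\nu\rangle|\ge ck^{-2}\ge6\kappa$. Hence $\sigma_k\ge|u^+-u^-||\langle\nu_u,\nu\rangle|$ a.e.\ on $S_u$, and (ii) follows.

To prove (i), let first $d=3$. Extend $u$ by $u_{5,0,\nu}$ and put $\tilde u=u\circ A_k$. Consider the excess
$$\sigma_k-(1-\kappa)(u^+-u^-)\langle\nu_u,\nu\rangle,$$
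which vanishes outside the cube. At a.e.\ point corresponding to an admissible point of $\tilde u$, of type $(a,b,p)$, we have $\sigma_k=(1-\kappa)(b-a)+\lambda e$. So the excess is at least $\lambda e$.

At a.e.\ other point the excess is at least $\kappa/2$. Indeed, either the point lies on no plane and $\sigma_k=|u^+-u^-|$; or the larger label lies below the plane and $(u^+-u^-)\langle\nu_u,\nu\rangle<0$; or $c_P(u^+,u^-)\le\kappa(|u^+-u^-|-1)+\lambda$.

The map $(k^2+1)A_k$ multiplies areas by at least $\theta$. On admissible faces, the area of the image is between one and two times the projected area of the face. Hence the integral of the excess is at least
$$(k^2+1)^{-2}\Big(\lambda\,\mathcal S(\tilde u)-2\lambda r\,\mathcal B(\tilde u)+\tfrac12\kappa\theta\,\mathcal D(\tilde u)\Big).$$
We apply Proposition \ref{logestimate} with $R=Ck^2\exp(c_0k)$. For $c_0$ small it gives $2r\mathcal B\le\mathcal S+Ck^8\mathcal D$. Since $C\lambda k^8\le\kappa\theta/2$, the integral is nonnegative, and (i) follows from \eqref{flux}.

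This argument applies to any domain of diameter at most $CT$, with $T^2$ replaced by the area of its section by $\nu^\perp$. For $d>3$ we apply it to a.e.\ slice on which $x_4,\dots,x_d$ are constant. The energy of $u$ is at least the integral of the energies of these slices, so (i) follows again.

For (iii), put the phase $0$ below the graph of the pattern $h$. Put a filled copy of $\Delta$ on the graph over each $\Theta_i$, and the phase $5$ everywhere else. All data are rational. After dilation by a suitable integer, $U$ has integer vertices and every face of slope $p$ lies on a plane of $\mathcal P_p$. Extend this partition periodically, and constantly in $x_4,\dots,x_d$, and let $v_k$ be its image under $A_k$.

All faces are admissible, and their areas exceed their projected areas by a factor at most $1+C\theta^2\Lambda^2\le1+Ck^{-34}$. Along a.e.\ line parallel to $\nu^k$ the jumps add up to $5$. This gives the bound on $|Dv_k|$. By Proposition \ref{construction}, the energy per unit area is at most $5(1-\kappa)-c\lambda r+Ck^{-34}$, and $\lambda r=k^{-32}$.
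\end{proof}

We now replace $\mathcal E_k$ by a nonlocal energy. To keep different values of $k$ from interfering, we lower only the interactions in a thin wedge of directions. Choose a smooth $\omega:S^{d-1}\to[0,1]$, with $\fint\omega\ge c/k$, supported in
$$\big\{\xi_1>\tfrac12,\ \ -\tfrac23\xi_1\tan\alpha<\xi_3<-\tfrac13\xi_1\tan\alpha\big\}.$$
On this set
\begin{equation}\label{wedge}
\langle\xi,\nu_P\rangle\ge c/k\quad\text{for }P\in\mathcal P,\qquad\langle\xi,\nu^{k'}\rangle<0\quad\text{for }k'\ge4k .
\end{equation}
Put $\bar\omega(\xi)=\omega(\xi)+\omega(-\xi)\le1$ and $m(\nu)=\tau^{-1}\fint\bar\omega(\xi)|\langle\xi,\nu\rangle|$. Then $m(\nu_P)\ge ck^{-2}$. Hence $c_P/m(\nu_P)\le C/k\le\delta$ for large $k$.

Let $\chi:[0,+\infty)\to[0,1]$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,+\infty)$. For $\ell\in(0,1)$ set $\chi_P=\chi(\dist(\cdot,P)/\ell)$ and $\zeta_P=\chi_P\prod_{P'\ne P}(1-\chi_{P'})$, so that $\sum_P\zeta_P\le1$. For $a\ne b$ we define
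\begin{align}
\Sigma_k(x,\xi,a,b)&:=|a-b|-\omega\big(\sgn(b-a)\,\xi\big)\sum_{P\in\mathcal P}\zeta_P(x)\frac{c_P(a,b)}{m(\nu_P)},\label{Sigma}\\
K_k(x,y,a,b)&:=\frac{\varrho_\ell(y-x)}{|a-b|}\,\Sigma_k\Big(\frac{x+y}2,\frac{y-x}{|y-x|},a,b\Big),\notag
\end{align}
and we let $K_k=\varrho_\ell(y-x)$ for $a=b$. This kernel is smooth and periodic, and $(1-\delta)\varrho_\ell\le K_k\le\varrho_\ell$. We denote its energy by $F_k$, and the corresponding value of $\varphi_T(5,0,\nu)$ by $\varphi^k_T(\nu)$.

\begin{proposition}\label{kernel}
For large $k$, and $\ell$ small enough depending on $k$:
\begin{itemize}
\item[(i)] $\varphi^k_T(\nu^k)\ge5\tau(1-\kappa)-k^{-34}$ for $4\le T\le\exp(c_0k)$;
\item[(ii)] $\varphi^k_T(\nu^{k'})\ge5\tau-k^{-34}$ for $4\le T\le\exp(c_0k)$ and $2\le k'\le k/4$;
\item[(iii)] $\varphi^k_T(\nu^{k'})\ge5\tau-C/T$ for all $T\ge4$ and $k'\ge4k$;
\item[(iv)] the energy $F_k$ of $v_k$ per unit area is at most $5\tau(1-\kappa)-ck^{-32}$.
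\end{itemize}
\end{proposition}

\begin{proof}
Statements (i) and (ii) involve finitely many directions and a compact range of $T$, so we may argue by compactness. Fix one such direction $\nu$. Let $\ell_n\to0$ and $T_n\to T$, and let $u_n$ be competitors in $T_nQ_\nu$ with bounded energies. By Theorem \ref{ponce}, a subsequence converges to some $u\in BV$ that equals $u_{5,0,\nu}$ outside $(T-2)Q_\nu$. In view of Proposition \ref{sharp}, it suffices to prove
\begin{equation}\label{liminf}
\liminf_nF_k(u_n,T_nQ_\nu)\ge\tau\,\mathcal E_k(u,TQ_\nu).
\end{equation}
Let $\mu$ be a weak$^*$ limit of the energy densities, integrated in $y$ and regarded as measures in $x$. We bound its density with respect to $\HH^{d-1}\llcorner S_u$ from below.

Near a point that lies on no plane, $K_k=\varrho_{\ell_n}$ for large $n$. There Theorem \ref{ponce} gives the lower bound $\tau|u^+-u^-|$. Almost every other point $x_0\in S_u$ lies on exactly one plane $P$, has $\nu_u(x_0)=\pm\nu_P$, and is a Lebesgue point of the traces and the normal. By \eqref{metric}, $d_P(a,b)=|a-b|-c_P(a,b)/m(\nu_P)$ is a distance. Set $f=d_P(\cdot,u^-(x_0))$. In a small ball $B$ centered at $x_0$, for large $n$,
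\begin{equation}\label{split}
\Sigma_k(x,\xi,a,b)\ge(1-\bar\omega(\xi))|a-b|+\bar\omega(\xi)|f(a)-f(b)| .
\end{equation}
Thus $F_k(u_n,B)\ge G_{\ell_n}^{1-\bar\omega}(u_n,B)+G_{\ell_n}^{\bar\omega}(f\circ u_n,B)$. We apply Theorem \ref{ponce} to both terms and let $B$ shrink to $x_0$. The density of $\mu$ at $x_0$ is then at least
$$\tau(1-m(\nu_P))|u^+-u^-|+\tau\,m(\nu_P)\,d_P(u^+,u^-)=\tau\,\sigma_k(x_0,u^+,u^-).$$
This proves \eqref{liminf}.

For (iii), let $\nu=\nu^{k'}$. By \eqref{wedge},
\begin{equation}\label{calibration}
\Sigma_k(x,\xi,a,b)\ge(b-a)\sgn\langle\xi,\nu\rangle,
\end{equation}
since the term with $\omega$ vanishes when the right-hand side is positive. Therefore
$$F_k(u,TQ_\nu)\ge\int_{TQ_\nu}\int_{TQ_\nu}\varrho_\ell(y-x)\sgn\langle y-x,\nu\rangle\,\frac{u(y)-u(x)}{|y-x|}\,dx\,dy .$$
The right-hand side is linear in $u$. By oddness, it does not depend on the values of $u$ in $(T-2)Q_\nu$. For $u=u_{5,0,\nu}$ it is at least $5\tau(T-2)^{d-1}$, which proves (iii).

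For (iv), consider the points within distance $C\ell$ of the edges of $v_k$ or of an intersection of two planes. They have volume $O(\ell^2)$ per period, so they contribute $O(\ell)$ to the energy. Every other pair that contributes crosses a single flat face, lying in some $P$, and has $\zeta_P=1$ at its midpoint. The larger label lies on the side of $\nu_P$. By \eqref{wedge} and the definition of $m$, the energy of that face per unit area is $\tau(|a-b|-c_P(a,b))$. Hence the energy per unit area converges to $\tau\mathcal E_k(v_k)$ as $\ell\to0$, and (iv) follows from Proposition \ref{sharp}(iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix a large integer $k_0$, depending on $\delta$. For $j\ge1$ let $k_j=4^jk_0$ and $w_j=1/k_j$, and put $w_0=1-\sum_{j\ge1}w_j$. Choose $\ell_j\to0$ so that Proposition \ref{kernel} holds for $k=k_j$ and $\ell=\ell_j$. We define
$$K=w_0\varrho(y-x)+\sum_{j\ge1}w_jK_{k_j},\qquad\rho=w_0\varrho+\sum_{j\ge1}w_j\varrho_{\ell_j}.$$
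The sum is locally finite for $x\ne y$, so $K$ has the required properties.

Given a large $T$, choose $j$ with $\exp(c_0k_{j-1})<T\le\exp(c_0k_j)$. Write $k=k_j$ and $\nu=\nu^k$. We apply Proposition \ref{kernel}(iii) to the earlier terms of $K$, part (i) to the $j$-th term, and part (ii) to the later ones. The proof of (iii) also applies to the term $w_0\varrho$. Adding these bounds gives
\begin{equation}\label{lower}
\varphi_T(5,0,\nu)\ge5\tau(1-k^{-4})-k^{-34}-C/T .
\end{equation}

Next we test \eqref{hom}, on a cube of side $S$, with the function equal to $v_k$ in $(1-\eta)SQ_\nu$ and to $u_{5,0,\nu}$ elsewhere. By \eqref{transl}, the pairs with a point outside the inner cube contribute at most $C\eta S^{d-1}+o(S^{d-1})$. For the remaining pairs we use Proposition \ref{kernel}(iv) in the $j$-th term of $K$. In all other terms we use \eqref{transl} and the bound on $|Dv_k|$. Letting $S\to+\infty$ and $\eta\to0$, we obtain
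\begin{equation}\label{upper}
\varphi_{\hom}(5,0,\nu)\le5\tau(1-k^{-4})-ck^{-33}+Ck^{-34}.
\end{equation}
Since $k\le4c_0^{-1}\log T$, subtracting \eqref{upper} from \eqref{lower} gives \eqref{slow} for large $T$.
\end{proof}

\section{Plane-like minimizers}\label{planelike}

We call $u:\rr^d\to Y$ a \emph{minimizer} if it has locally finite energy and no compactly supported modification lowers its energy. For two-phase perimeters, one slab width suffices to contain a minimizing interface in every direction \cite{CL}. In the medium of Theorem \ref{main} no width suffices, even up to an algebraically small error.

\begin{theorem}\label{slab}
Let $K$ be the kernel of Theorem \ref{main}. For every large $W$ there is $\nu\in S^{d-1}$ such that every $u$ equal to $u_{5,0,\nu}$ outside $\{|\langle x,\nu\rangle|<W\}$ satisfies
$$\liminf_{S\to+\infty}S^{1-d}F(u,SQ_\nu)\ge\varphi_{\hom}(5,0,\nu)+c\,(\log W)^{-33}.$$
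In particular, no such $u$ is a minimizer.
\end{theorem}

\begin{proof}
Let $T=W^2$, and let $\nu$ be the direction used in \eqref{lower} and \eqref{upper}. Take a lattice of $\nu^\perp$ aligned with $Q_\nu$, of spacing $T+2\sqrt d$, and move each of its points to a nearest point $n\in\zz^d$. The cubes $n+TQ_\nu$ are disjoint. For large $S$, at least $(1-C/T)(S/T)^{d-1}$ of them lie in $SQ_\nu$.

In each cube, replace $u$ by $u_{5,0,\nu}(\cdot-n)$ outside $n+(T-2)Q_\nu$. Pairs that cross the boundary of the inner cube contribute only within distance $W+C$ of $\nu^\perp$. The energy therefore increases by at most $CWT^{d-2}$. By periodicity,
$$F(u,n+TQ_\nu)\ge T^{d-1}\big(\varphi_T(5,0,\nu)-C/W\big).$$
We sum over the cubes and use \eqref{lower} and \eqref{upper} to obtain the inequality.

If $u$ were a minimizer, we could compare it with an almost optimal function for $\varphi_S$, glued in at a cost $CWS^{d-2}$. This would give $\limsup_SS^{1-d}F(u,SQ_\nu)\le\varphi_{\hom}(5,0,\nu)$, a contradiction.
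\end{proof}

\section{Homogenization of local functionals}\label{localsec}

In this section we replace $F$ by
$$\int_{S_u\cap A}g(x,u^-,u^+,\nu_u)\,d\HH^{d-1},$$
with $g$ periodic in $x$. We define $\varphi_T$ as before, and $\varphi_{\hom}$ is its limit (see \cite{AB,BR2}).

\begin{theorem}
Let $d\ge3$, $N\ge6$ and $\delta\in(0,1/2)$. The conclusions \eqref{slow} and of Theorem \ref{slab} hold for a periodic integrand with $(1-\delta)|a-b|\le g\le|a-b|$, which can be chosen in either of the following classes:
\begin{itemize}
\item[(a)] $g$ is Borel and independent of $\nu$, and $g(x,\cdot,\cdot)$ is a distance on $Y$ for every $x$;
\item[(b)] $g$ is continuous, and its one-homogeneous extension in $\nu$ is convex.
\end{itemize}
\end{theorem}

\begin{proof}
For (a), take $g=w_0|a-b|+\sum_jw_j\sigma_{k_j}$. This is a distance by \eqref{metric}. Proposition \ref{sharp} and \eqref{flux} give \eqref{lower} and \eqref{upper} with $\tau$ replaced by $1$.

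For (b), take $g=w_0|a-b|+\sum_jw_j\,g_{k_j}$, where
$$g_k(x,a,b,\nu)=\frac2\tau\fint\Sigma_k(x,\xi,a,b)\,\langle\xi,\nu\rangle_+$$
and $\Sigma_k$ is given by \eqref{Sigma}. The series converges uniformly, and each term is continuous and convex in $\nu$. We check that Proposition \ref{kernel} holds for $g_k$, with $\tau$ replaced by $1$.

By \eqref{split}, near $x_0$ the energy dominates the sum of two anisotropic total variations, one of $u$ and one of $f\circ u$. Their densities are $1-m(\nu)$ and $m(\nu)$, both of which have convex one-homogeneous extensions. Their lower semicontinuity and the compactness theorem in $BV$ replace Theorem \ref{ponce}, and give (i) and (ii). By \eqref{calibration}, $g_k(x,a,b,\nu)\ge(b-a)\langle\nu,\nu^{k'}\rangle$ for $k'\ge4k$, so (iii) follows from \eqref{flux}. On a.e.\ point of the faces of $v_k$ we have $g_k\to\sigma_k$ as $\ell\to0$, which gives (iv). Hence \eqref{lower} and \eqref{upper} hold in this case too.

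In both cases the proof of Theorem \ref{slab} applies, since each gluing adds at most $CWT^{d-2}$ to the area of the jump set.
\end{proof}

\end{document}
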